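# Frame partitions by projecting out one vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodmann, Casazza, Paulsen and Speegle proved that a Parseval frame in a finite-dimensional space, with squared norms at most $1-\delta$, can be partitioned into $\lceil 1/\delta\rceil$ sets whose complements span. We prove this in less than a page from first principles, without the Rado–Horn theorem or any matroid theorem. The proof is an induction that projects out one unused vector. It also gives, in a few lines, their theorems on partitions into bases and an independent set. As a supplement, we prove their infinite-dimensional statement with $\lceil 1/\delta\rceil+1$ sets and without Kadison–Singer.

## 1. Results and earlier proofs

Hilbert spaces are real or complex. A family $(f_i)_{i\in I}$ in $H$ is a *Parseval frame* if $\sum_i|\langle x,f_i\rangle|^2=\|x\|^2$ for all $x\in H$. For $B\subseteq I$, write $\operatorname{span}B=\operatorname{span}\{f_i:i\in B\}$. We call $B$ *independent*, *spanning* or a *basis* when the family $(f_i)_{i\in B}$ is so. Parts of a partition may be empty, and $r,R$ denote positive integers.

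The main theorem of [1] is the following. We use the numbering of the arXiv version.

**Theorem 1** ([1, Theorem 3.2]). *Let $(f_i)_{i\in I}$ be a Parseval frame for a finite-dimensional Hilbert space $H$, with $\|f_i\|^2\le1-\delta$ for all $i$, where $\delta>0$. If $R\ge1/\delta$, then $I$ has a partition $A_1,\dots,A_R$ such that every $I\setminus A_k$ spans $H$.*

We also prove the other principal finite-dimensional results of that paper.

**Theorem 2** ([1, Proposition 4.4]). *Let $(f_i)_{i\in I}$ be a family in a finite-dimensional Hilbert space $H$ such that*
$$
\|f_i\|\le1\quad(i\in I),\qquad \sum_{i\in I}|\langle x,f_i\rangle|^2\ge r\|x\|^2\quad(x\in H).\tag{$*$}
$$
*Then $I$ contains $r$ disjoint bases. Equivalently, $I$ can be partitioned into $r$ spanning sets.*

**Theorem 3** ([1, Theorem 4.14]). *Suppose a finite family in a finite-dimensional vector space can be partitioned into $r+1$ independent sets, and also contains $r$ disjoint bases. Then it can be partitioned into $r$ bases and one independent set.*

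**Theorem 4** ([1, Corollary 4.15]). *An equal-norm Parseval frame of $rN+s$ vectors in dimension $N$, where $0\le s<N$, can be partitioned into $r$ bases and one independent set.*

### Earlier proofs

In [1], Theorem 1 is proved by forming the matroid of sets with spanning complement, estimating the rank of every subset, and invoking the matroid partition theorem [8]. Theorem 2 is proved by a trace count and induction on the dimension. The induction projects out a subspace supplied by the redundant Rado–Horn theorem [4]. Theorem 3 takes several pages on minimal exchange chains [1, 4.6–4.14]. For a survey, see [7].

The shortest derivations I know combine a trace estimate with a general theorem that contains the difficulty. One option is Edmonds' base packing theorem [9]. Another is to dualize and apply the Rado–Horn theorem, as Lewko recently did to obtain spanning complements over any field [13, Lemma 4.2].

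These general theorems have two standard kinds of proof. One uses submodularity of rank, usually through Rado's transversal theorem and the matroid union formula; see [10] and [15, Chapter 42]. The other follows chains of exchanges, as in the elementary proof of Casazza and Peterson [6]. For graphs, Kaiser [11] gave a short proof of the packing theorem by optimizing over sequences of vertex partitions.

### What is new

The contribution to Theorems 1–4 is the proof. The induction in [1] needs a subspace that is spanned from within by each of the $r$ classes, and finding that subspace is the hard step. We show that this step can be omitted. **It suffices to project out any one nonzero vector left unused by a largest union of $r$ independent sets.**

The resulting proof of Theorem 1 needs no exchange chains, submodularity, duality or rank condition on subsets. The only operation on independent sets is to move a vector into a set whose span does not contain it. The proofs of Theorems 1 and 2 also apply unchanged to infinite $I$.

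The trace count and the use of projections come from [1]. The lemma below is the familiar device of increasing the overlap between two configurations, and is essentially a special case of a theorem of Kundu and Lawler [12]. To my knowledge, combining them in this way is new, as is the bound in Section 4. No cited result is used in the proofs.

## 2. Proof of the main theorem

**Lemma.** *Let $(f_i)_{i\in I}$ be a family in a vector space of finite dimension $N$. Let $B_1,\dots,B_m\subseteq I$ be disjoint independent sets, and let $C_1,\dots,C_m\subseteq I$ be disjoint sets. Then there are disjoint independent sets $B'_1,\dots,B'_m\subseteq I$ with*
$$
\bigcup_k B'_k\supseteq\bigcup_k B_k
\qquad\text{and}\qquad
\operatorname{span}B'_k\supseteq\operatorname{span}C_k\quad\text{for all }k.
$$

*Proof.* As long as there are $k$ and $c\in C_k$ with $f_c\notin\operatorname{span}B_k$, put $c$ into $B_k$, removing it from any other $B_l$ that contains it. The sets stay disjoint and independent, and their union loses nothing. Since $c$ lies in no other $C_l$, each move increases $\sum_k|B_k\cap C_k|$ by one. This sum is at most $mN$, so the process stops. ∎

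**Proof of Theorem 2.** We use induction on $N=\dim H$, the case $N=0$ being trivial. Discard all zero vectors. Summing $(*)$ over an orthonormal basis gives
$$
rN\le\sum_{i\in I}\|f_i\|^2\le|I|.
$$
Choose disjoint independent sets $B_1,\dots,B_r$ whose union $U$ has as many elements as possible. Each $B_k$ has at most $N$ elements. So if $U=I$, each has exactly $N$, and we are done.

Otherwise fix $j\in I\setminus U$. The orthogonal projections of the $f_i$ onto the hyperplane $f_j^\perp$ satisfy $(*)$ in that hyperplane: norms do not increase, and inner products with $x\in f_j^\perp$ do not change. By induction there are disjoint sets $C_1,\dots,C_r$ whose projected vectors each span $f_j^\perp$. Thus each $C_k\cup\{j\}$ spans $H$.

Take $B'_1,\dots,B'_r$ from the Lemma. By maximality their union is still $U$. The span of $B'_k$ contains $\operatorname{span}C_k$. It also contains $f_j$, since otherwise we could add $j$ to $B'_k$ and enlarge the union. Hence every $B'_k$ is a basis. ∎

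**Proof of Theorem 1.** We have $\|f_i\|^2\le(R-1)/R$. If $R=1$, then $H=\{0\}$ and there is nothing to prove. Otherwise take $R-1$ copies of each vector $\sqrt{R/(R-1)}\,f_i$. This family satisfies $(*)$ with $r=R$, so it contains $R$ disjoint bases.

Each index $i$ has only $R-1$ copies, so for some $k$ the $k$th basis uses no copy of $i$. Put $i$ into $A_k$ for the least such $k$. Then the $k$th basis consists of multiples of vectors $f_i$ with $i\notin A_k$, so $I\setminus A_k$ spans $H$. ∎

This completes the proof of the main theorem.

**Remark 1.** The condition $R\ge1/\delta$ is sharp for $0<\delta<1$. If $R<1/\delta$, choose positive integers $N,n$ with $1-1/R<N/n\le1-\delta$. Take an equal-norm Parseval frame of $n$ vectors in dimension $N$, such as a harmonic frame. Its squared norms are $N/n$. The complements of the parts of an $R$-partition have total size $(R-1)n<RN$, so they cannot all span.

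**Remark 2.** The same argument proves Edmonds' base packing theorem for vectors over any field. Replace $(*)$ by the condition that at least $r\operatorname{codim}W$ of the vectors lie outside each subspace $W$. This condition passes to the quotient by $f_j$, and its case $W=\{0\}$ is the only count the proof needs.

## 3. Partitions into bases and an independent set

**Proof of Theorem 3.** Let $B_1,\dots,B_{r+1}$ be the partition into independent sets, let $C_1,\dots,C_r$ be the disjoint bases, and put $C_{r+1}=\varnothing$. The Lemma gives a partition into independent sets $B'_1,\dots,B'_{r+1}$, of which the first $r$ span. ∎

**Proof of Theorem 4.** The squared norms sum to $N$, so each equals $N/(rN+s)$. We use only the resulting bounds
$$
\frac1{r+1}\le\|f_i\|^2\le\frac1r .
$$
Theorem 2, applied to $(\sqrt r f_i)$, gives $r$ disjoint bases. By Theorem 3, it remains to partition $I$ into $r+1$ independent sets. For this we use the standard Naimark complement; compare [1, Corollary 2.4].

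The map $T:H\to\ell^2(I)$, $Tx=(\langle x,f_i\rangle)_i$, is an isometry, and $T^*e_i=f_i$ for the standard basis $(e_i)$. Thus $Q=\mathrm{Id}-TT^*$ is the orthogonal projection onto
$$
K=\Big\{c\in\ell^2(I):\sum_i c_if_i=0\Big\}.
$$
Put $g_i=Qe_i$. For $c\in K$ we have $\langle c,g_i\rangle=c_i$, so $(g_i)$ is a Parseval frame for $K$. Moreover,
$$
\|g_i\|^2=1-\|f_i\|^2\le1-\frac1{r+1}.
$$
Theorem 1 gives a partition $A_1,\dots,A_{r+1}$ such that each family $(g_i)_{i\notin A_k}$ spans $K$. A relation $c\in K$ supported in $A_k$ is orthogonal to that family, so $c=0$. Hence each $(f_i)_{i\in A_k}$ is independent. ∎

## 4. Supplement: infinite dimensions

Theorem 2.5 of [1] is the analogue of Theorem 1 in infinite dimensions. It assumes a positive answer to the Kadison–Singer problem and gives an unspecified number of sets depending on $\delta$. Marcus, Spielman and Srivastava [14] have since supplied that answer. Its quantitative forms give $O(1/\delta)$ sets, with the stronger conclusion that the complements are frames [2].

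Without Kadison–Singer, one can obtain $2\lceil1/\delta\rceil$ sets by applying [3] and [5, Theorem 1.4] to the Naimark complement. We adapt the blocking idea of [5] to show that one extra set suffices.

**Theorem 5.** *Let $(f_i)_{i\in\mathbb N}$ be a Parseval frame for a Hilbert space $H$, with $\|f_i\|^2\le1-\delta$ for all $i$, where $\delta>0$. If $R\ge1/\delta$, then $\mathbb N$ can be partitioned into $R+1$ sets whose complements have dense span.*

*Proof.* Identify $x\in H$ with the sequence $(\langle x,f_i\rangle)_i$, so that $H$ is a closed subspace of $\ell^2$. The complement of $A$ has dense span exactly when no nonzero vector of $H$ is supported in $A$. Call $A$ *free* if no nonzero *finitely supported* vector of $H$ is supported in $A$. Write $[n]=\{1,\dots,n\}$.

*Step 1: $\mathbb N$ can be partitioned into $R$ free sets.*

Let $H_n$ be the finite-dimensional space of vectors of $H$ supported in $[n]$. The projections of $f_1,\dots,f_n$ onto $H_n$ form a Parseval frame for $H_n$ with the same norm bound. So Theorem 1 partitions $[n]$ into $R$ free sets. By a diagonal argument, pass to a subsequence of these partitions along which the class of each index is eventually constant. Every finite subset of a limiting class lies in a free set, so the limiting classes are free.

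*Step 2: if $F$ and $D$ are free and $F$ is finite, then for all large $n$:*

- (a) *$F\cup(D\setminus[n])$ is free;*
- (b) *every $x\in H$ supported in $F\cup(\mathbb N\setminus[n])$ satisfies $\|x|_F\|\le\frac12\|x\|$.*

For (a), let $W$ be the space of finitely supported vectors of $H$ supported in $F\cup D$. Restriction to $F$ is injective on $W$, because $D$ is free. Hence $W$ is finite-dimensional, and for large $n$ all its vectors are supported in $[n]$. A vector of $W$ supported in $F\cup(D\setminus[n])$ is then supported in $F$, and so is zero.

If (b) failed for infinitely many $n$, we could choose unit vectors witnessing the failures and pass to a weakly convergent subsequence. The limit would lie in $H$ and be supported in $F$. It would have norm at least $1/2$, since $F$ is finite. This contradicts the freeness of $F$.

*Step 3: rotating the extra class.*

Number $R+1$ classes modulo $R+1$. Start with class $0$ empty and with classes $1,\dots,R$ from Step 1. At the start of stage $t=0,1,2,\dots$, all classes are free and class $t$ is a finite set $F_t$. Let $D$ be class $t+1$. Choose $n_t$, larger than all earlier choices, such that $F_t\subseteq[n_t]$ and Step 2 holds for $F_t$, $D$ and $n_t$. Transfer $D\setminus[n_t]$ to class $t$. By (a) all classes remain free, and class $t+1$ is now finite, so the construction continues.

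No index in $[n_t]$ moves at stage $t$ or later. We therefore obtain a limiting partition $A_0,\dots,A_R$ with
$$
A_k\cap[n_t]=F_t\qquad\text{whenever }t\equiv k\pmod{R+1}.
$$
If $x\in H$ is supported in $A_k$, then (b) gives $\|x|_{[n_t]}\|\le\frac12\|x\|$ for all such $t$. Letting $t\to\infty$ gives $x=0$. ∎

Orthogonal sums of the example in Remark 1 show that $\lceil1/\delta\rceil$ sets can be necessary, so the bound is within one of optimal. I do not know whether the extra set is ever needed.
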